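\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Unknottedness of self shrinkers]{A short proof of unknottedness for self shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of Mramor's theorem that an embedded self shrinker in $\R^3$ which is compact, or has one asymptotically conical end, is topologically standard. The geometric part of the proof is the second derivative test, applied to a shortest essential arc in the Euclidean metric.
\end{abstract}

\maketitle

\section{Introduction}

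Singularities of the mean curvature flow are modeled on self shrinkers, so it is natural to ask how these surfaces can sit in space. In this article we give a short proof of the following theorem, due to Mramor and S. Wang \cite{MW} for compact surfaces and to Mramor \cite{Mra} in general:

\begin{thm}\label{main}
An embedded, two-sided self shrinker $M^2\subset\R^3$ is topologically standard if it is compact, or if it has exactly one end and that end is asymptotically conical.
\end{thm}

Topologically standard means ambiently isotopic to a sphere or a plane with unknotted handles attached; see section \ref{topology}. Noncompact examples of positive genus were constructed by Kapouleas, Kleene, and M{\o}ller \cite{KKM}.

\medskip

The known proofs follow the plan of Lawson's theorem on minimal surfaces in $S^3$ \cite{L}. One shows that $\pi_1(M)$ surjects onto the fundamental group of each side of $M$, and then applies Waldhausen's theorem \cite{Wal} or a relative of it. The difficulty lies in the surjectivity. In \cite{Mra} it is obtained by perturbing $M$, constructing a noncompact renormalized flow with surgery, and applying White's regularity theory to the limiting weak flow. The simplest earlier proof we know of is that of Chu and Franz \cite{CF}, which also treats several ends. They cut $M$ off by a large ball and, in the universal cover of each side, apply a Frankel theorem of Naff and Zhu \cite{NZ}. That theorem rests on comparison geometry for the Bakry--\'Emery Ricci tensor, and its use in a ball involves a conformal change sending the boundary sphere to infinity. Chu and Franz then conclude with Frohman's classification of splittings of the ball \cite{Fro}.

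\medskip

Our observation is that a conical end calls for neither a flow nor a cutoff. If surjectivity fails, some arc on one side of $M$, with endpoints on $M$, cannot be homotoped into $M$. We minimize \emph{Euclidean} length among such arcs. They cannot escape along the end, since far from the origin $M$ is a single graph on arbitrarily large scales. A shortest one is a segment joining two points with parallel tangent planes. Writing $M$ near these points as graphs $u<v$, the function $v-u$ has a positive local minimum, at which the shrinker equation reads
\[
\Delta(v-u)=-\tfrac12(v-u)<0.
\]
This is impossible. In section \ref{arcs} we supply the details and so prove:

\begin{thm}\label{onto}
Let $M$ be as in theorem \ref{main}. Then $M$ is connected, and if $\Omega$ is the closure of either component of $\R^3\setminus M$, the map $\pi_1(M)\to\pi_1(\Omega)$ is surjective.
\end{thm}

The idea of varying a shortest connecting geodesic is Frankel's \cite{Fra}, and its use on each side of a hypersurface is Lawson's \cite{L}. For closed weighted minimal hypersurfaces, Frankel's theorem was proved by Wei and Wylie \cite{WW}; see also Moore and Woolgar \cite{MoW}. When $M$ is compact our argument is a Euclidean rendering of these ideas. What we add is that it works unchanged for a conical end, by lemma \ref{bounded} below. We quote no result about self shrinkers or the mean curvature flow. Apart from basic topology, we use only Alexander's theorem, the loop theorem, and Waldhausen's theorem, all stated in section \ref{topology}.

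\section{A brief review of self shrinkers}

Throughout, surfaces in $\R^3$ are smooth, properly embedded, and without boundary. Let $X$ denote the position vector, $\nu$ a unit normal, and $\vec H=-H\nu$ the mean curvature vector. A surface $M$ is a \emph{self shrinker} if $H=\frac12\langle X,\nu\rangle$, or equivalently
\begin{equation}\label{shrinker}
\vec H=-\tfrac12X^\perp .
\end{equation}
This equation is invariant under rotations about the origin. Suppose a piece of $M$ is the graph $x_3=u(y)$ over a domain in $\R^2$. At a critical point of $u$ we have $\vec H=(\Delta u)e_3$ and $X^\perp=ue_3$, so
\begin{equation}\label{graph}
\Delta u=-\tfrac12u\qquad\text{wherever }Du=0 .
\end{equation}
This is the only consequence of \eqref{shrinker} that we need.

\medskip

As in \cite{Mra}, $M$ has \emph{one asymptotically conical end} if, as $\rho\searrow0$, the surfaces $\rho M$ converge as graphs in $C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$ to the cone $C_\sigma=\{r\omega: r>0,\ \omega\in\sigma\}$ over a smooth simple closed curve $\sigma\subset S^2$.

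\medskip

By a \emph{side} of $M$ we mean the closure $\Omega$ of a component of $\R^3\setminus M$. Each component of $M$ separates $\R^3$, so $\Omega$ is a smooth manifold with boundary $\partial\Omega=\Omega\cap M$. If $M$ is connected it has exactly two sides, each with boundary $M$.

\section{The shortest essential arc}\label{arcs}

In this section we prove theorem \ref{onto}. Let $M$ be as in theorem \ref{main} and let $\Omega$ be a side of $M$.

\begin{defn}
An \emph{arc} is a continuous path $\gamma:[0,1]\to\Omega$ with endpoints in $\partial\Omega$. It need not be embedded and it may touch $\partial\Omega$. An arc is \emph{inessential} if it is homotopic in $\Omega$, with fixed endpoints, to a path in $\partial\Omega$. Otherwise it is \emph{essential}.
\end{defn}

We will use three elementary facts:
\begin{enumerate}
\item[(a)] A concatenation of two inessential arcs is inessential.
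\item[(b)] Being essential is preserved by homotopies through arcs, in which the endpoints may slide along $\partial\Omega$.
\item[(c)] Every arc is homotopic through arcs to all arcs sufficiently close to it in the uniform topology, and in particular to one of finite length.
\end{enumerate}
The first two follow from the definition. For the third, subdivide the arc into pieces lying in coordinate balls or half balls of $\Omega$. The conical end enters through the next lemma.

\begin{lem}\label{bounded}
For each $L<\infty$, the essential arcs of length at most $L$ all lie in one bounded set.
\end{lem}

\begin{proof}
This is clear if $M$ is compact. Otherwise, suppose $\gamma_k$ are essential arcs of length at most $L$ with $r_k=|\gamma_k(0)|\to\infty$. After passing to a subsequence, $r_k^{-1}\gamma_k(0)$ converges to some $\omega\in\sigma$. Since $r_k^{-1}M\to C_\sigma$ as graphs, there is a small open solid cylinder $Z$ centered at $\omega$, with axis normal to $C_\sigma$, such that $Z\cap r_k^{-1}M$ is a graph over the base of $Z$ for all large $k$.

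The arc $r_k^{-1}\gamma_k$ has length at most $L/r_k$, so it lies in $Z$ for large $k$. Slide each of its points parallel to the axis until it reaches the graph. This homotopy fixes the endpoints and never crosses $r_k^{-1}M$, so it stays in $r_k^{-1}\Omega$. Thus $\gamma_k$ is inessential, a contradiction.
\end{proof}

\begin{lem}\label{none}
There are no essential arcs.
\end{lem}

\begin{proof}
Suppose there are, and let $\ell$ be the infimum of their lengths, which is finite by (b) and (c). Take a minimizing sequence parameterized with constant speed. By lemma \ref{bounded} and Arzel\`a--Ascoli, a subsequence converges uniformly to an arc $\gamma$ of length at most $\ell$. It is essential by (b) and (c). Hence its length equals $\ell$, and $\ell>0$ because constant arcs are inessential.

\medskip

Let $p,q$ be the endpoints of $\gamma$, let $z$ be the point halfway along it, and let $w$ be a point of $M$ nearest to $z$. The segment $[z,w]$ lies in $\Omega$. Inserting a trip along it and back shows that $\gamma$ is homotopic to the concatenation of two arcs
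\[
p\to z\to w\qquad\text{and}\qquad w\to z\to q,
\]
each of length $\ell/2+|z-w|$. By (a) one of them is essential, so $|z-w|\ge\ell/2$. Therefore the open ball $B$ of radius $\ell/2$ about $z$ misses $M$, and $\overline B\subset\Omega$. The convex set $\overline B$ contains $\gamma$, so the segment $[p,q]$ is homotopic to $\gamma$ and is essential. Thus $|p-q|\ge\ell$, and $[p,q]$ is a diameter of $\overline B$. Since $M$ misses $B$, it is tangent to $\partial B$ at $p$ and $q$. That is, it is orthogonal to $[p,q]$ at both ends.

\medskip

Rotate about the origin so that $q-p=\ell e_3$, and let $y_0\in\R^2$ be the common projection of $p$ and $q$. Near $p$ and $q$ respectively, $M$ is the graph of functions $u<v$ on a disc $D$ about $y_0$, with
\[
Du(y_0)=Dv(y_0)=0,\qquad v(y_0)-u(y_0)=\ell .
\]
The part of $[p,q]$ outside these two graphical neighborhoods is at positive distance from $M$. So, after shrinking $D$, each vertical segment $\{y\}\times[u(y),v(y)]$ with $y\in D$ meets $M$ only at its endpoints. These segments form a continuous family of arcs in $\Omega$ containing $[p,q]$, so by (b) they are all essential. Hence $v-u\ge\ell$ on $D$, with equality at $y_0$. The second derivative test and \eqref{graph} now give
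\[
0\le\Delta(v-u)(y_0)=-\tfrac12\big(v(y_0)-u(y_0)\big)=-\tfrac{\ell}{2}<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{onto}]
If $M$ were disconnected, a segment joining two of its components would contain a subsegment with endpoints on different components and with interior disjoint from $M$. This would be an essential arc in some side, contrary to lemma \ref{none}. So $M$ is connected. A loop in $\Omega$ based at a point of $M$ is an arc, so by the same lemma it is homotopic to a loop in $M$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{topology}

What remains is classical topology, which we include for completeness. We work in the smooth category, which in dimension three is interchangeable with the piecewise linear one, and we write $S^3=\R^3\cup\{\infty\}$. A \emph{handlebody} is an orientable 3-manifold obtained by attaching finitely many 1-handles to a ball. A closed connected surface in $S^3$ is a \emph{Heegaard surface} if both of its sides are handlebodies.

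\medskip

Let $S_0\subset\R^3$ be a round sphere. For $g\ge1$ let $S_g$ be the connected sum, along straight tubes, of $g$ round tori of revolution placed in a row. Let $P_g$ be the connected sum, along a straight tube, of the plane $\{x_3=0\}$ with a copy of $S_g$ lying above it. Both $S_g$ and $P_g\cup\{\infty\}$ are Heegaard surfaces of genus $g$. Following \cite{Mra}, a surface is \emph{topologically standard} if an ambient isotopy of $\R^3$ carries it to some $S_g$ or $P_g$. The isotopy need not be compactly supported, since it may have to flatten a cone.

\medskip

We use the following three theorems:
\begin{enumerate}
\item (Alexander \cite{Al}.) A smoothly embedded 2-sphere in $S^3$ bounds a ball on each side.
\item (The loop theorem of Papakyriakopoulos; see \cite[Chapter 4]{He}.) If $W$ is a 3-manifold with connected boundary and $\pi_1(\partial W)\to\pi_1(W)$ is not injective, then $W$ contains a properly embedded disc whose boundary is not null-homotopic in $\partial W$.
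\item (Waldhausen \cite{Wal}; see \cite[Section 2]{Sch} for this oriented form.) Let $\Sigma,\Sigma'\subset S^3$ be Heegaard surfaces of the same genus, each with a chosen side. Then an ambient isotopy of $S^3$ carries $\Sigma$ to $\Sigma'$ and the chosen side to the chosen side.
\end{enumerate}
The first two give the criterion used by Lawson \cite{L}, which goes back to Papakyriakopoulos \cite{Pa}:

\begin{lem}\label{handle}
Let $W\subset S^3$ be a side of a closed connected surface. If $\pi_1(\partial W)\to\pi_1(W)$ is surjective, then $W$ is a handlebody.
\end{lem}

\begin{proof}
We induct on the genus $g$ of $\partial W$. The case $g=0$ is Alexander's theorem, so let $g>0$. By Mayer--Vietoris and Alexander duality, $H_1(W)$ has rank $g$, whereas $H_1(\partial W)$ has rank $2g$. The given surjection is therefore not injective, and the loop theorem provides a disc $D$. If $\partial D$ separates $\partial W$ then $D$ separates $W$, because closed surfaces separate $S^3$. So cutting along $D$ leaves one or two pieces $W_i$, each with connected boundary of genus less than $g$, and $W$ is recovered by attaching a 1-handle. It suffices to show that each $W_i$ satisfies the hypothesis.

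The closure $K$ of $W\setminus W_i$ meets $W_i$ in one or two discs, which we enclose in a single disc $E\subset\partial W_i$. By Tietze's theorem the inclusion $K\cap W_i\to E$ extends to a map $K\to E$. This defines a retraction $W\to W_i$ taking $\partial W$ into $\partial W_i$. The composition $\pi_1(\partial W)\to\pi_1(W)\to\pi_1(W_i)$ is then surjective and factors through $\pi_1(\partial W_i)$, as required.
\end{proof}

To return from $S^3$ to $\R^3$ we need isotopies that fix $\infty$.

\begin{lem}\label{pointed}
Let $\Sigma,\Sigma'\subset S^3$ be Heegaard surfaces of the same genus, with $\infty$ lying on both or on neither. Then $\Sigma$ is carried to $\Sigma'$ by an ambient isotopy fixing $\infty$ at all times.
\end{lem}

\begin{proof}
Waldhausen's theorem gives an isotopy $f_t$ with $f_0=\mathrm{id}$ and $f_1(\Sigma)=\Sigma'$. If $\infty$ lies on neither surface, choose it to match the sides containing $\infty$. In either case $f_1(\infty)$ is joined to $\infty$ by a path in $\Sigma'$ or by a path in $S^3\setminus\Sigma'$. Pushing along this path by a further isotopy that preserves $\Sigma'$, we may assume $f_1(\infty)=\infty$. Now identify $S^3$ with the group of unit quaternions, with $\infty$ as the identity element. The isotopy $h_t(x)=f_t(\infty)^{-1}\cdot f_t(x)$ fixes $\infty$ and has $h_0=\mathrm{id}$ and $h_1=f_1$.
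\end{proof}

\subsection{The case of a conical end}

We first flatten the end. By the convergence $\rho M\to C_\sigma$, for all large $r$ the surface $M$ meets the sphere of radius $r$ transversely in one simple closed curve. Every smooth simple closed curve in $S^2$ is isotopic to the equator. So there is a smooth family of simple closed curves $\sigma_r\subset S^2$, $r\ge0$, equal to the equator for $r\le1$ and to $S^2\cap r^{-1}M$ for large $r$. Isotopy extension on the compact manifold $S^2$ gives a smooth family of diffeomorphisms $\phi_r$, with $\phi_r=\mathrm{id}$ for $r\le1$ and $\phi_r(\sigma_r)=\sigma_0$ for all $r$. Then
\[
\Phi_t(r\omega)=r\,\phi_{tr}(\omega),\qquad r\ge0,\quad\omega\in S^2,\quad t\in[0,1],
\]
is an ambient isotopy of $\R^3$, and $M'=\Phi_1(M)$ agrees with the plane $\{x_3=0\}$ outside a ball.

\medskip

Thus $\Sigma=M'\cup\{\infty\}$ is a smooth closed surface in $S^3$. It is connected by theorem \ref{onto}; let $g$ be its genus. Its sides are the sets $W=\Phi_1(\Omega)\cup\{\infty\}$, where $\Omega$ is a side of $M$. A loop in $W$ based on $M'$ can be pushed off the point $\infty$, and then homotoped into $M'$ by theorem \ref{onto}. So $\Sigma$ is a Heegaard surface by lemma \ref{handle}. Lemma \ref{pointed} gives an isotopy fixing $\infty$ and carrying $\Sigma$ to $P_g\cup\{\infty\}$. Its restriction to $\R^3$ carries $M'$ to $P_g$, so $M$ is topologically standard.

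\subsection{The compact case}

Here $M$ is itself a closed connected surface in $S^3$, say of genus $g$. Its sides in $S^3$ are its sides in $\R^3$, with $\infty$ added to the unbounded one. Loops can again be pushed off $\infty$, so theorem \ref{onto} and lemma \ref{handle} show that $M$ is a Heegaard surface. Lemma \ref{pointed} gives an isotopy of $\R^3$ carrying it to $S_g$. This completes the proof of theorem \ref{main}. \qed

\section{Concluding remarks}

The isotopies above do not remove knots by sending them to infinity. Each $\Phi_t$ preserves every sphere about the origin and each $h_t$ is a diffeomorphism of $S^3$, so the whole isotopy extends continuously to $S^3$ and fixes $\infty$.

\medskip

The essential arcs are those whose lifts to the universal cover of $\Omega$ join different boundary components, so lemma \ref{none} is a Frankel theorem in that cover. The concluding section of \cite{Mra} explains why the Frankel theorems then available did not apply there: the Gaussian potential is unbounded, the lifted surfaces may have exponential area growth, and there is no common origin for them to shrink to. None of this affects the proof of lemma \ref{none}, which uses the shrinker equation at just two points. The choice of Euclidean length matters, since in the Gaussian metric infinity is at finite distance and lemma \ref{bounded} would have no such proof.

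\medskip

Section \ref{arcs} uses neither the dimension nor the connectedness of the link $\sigma$. The same proof therefore gives theorem \ref{onto} for properly embedded self shrinking hypersurfaces of $\R^{n+1}$, $n\geq 2$, that are compact or have finitely many conical ends with disjoint links. With several ends, the isotopy class of a shrinker in $\R^3$ also depends on how the ends are arranged, and for this we refer to \cite{CF}. Finally, for self expanders the sign in \eqref{graph} is reversed and the contradiction disappears. This is consistent with the knotted expanders with several ends recently constructed by Mramor and S. Wang \cite{MW2}.

\end{document}
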